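\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
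\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\ehk}{e_{HK}}

\begin{document}

\title{Asymptotic colengths for almost multiplicative families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that asymptotic colengths exist for families of $\fm$-primary ideals in a Noetherian local ring $(R,\fm)$ whose defining containments hold only up to an error of small length. No multiplier and no linear lower bound is needed, and the summability condition on the error is optimal. For inverse $p$-families the usual hypotheses on the ring disappear: the limit exists in every local ring of characteristic $p$ if the family is linearly bounded, and it exists for all families exactly when $\hat R$ is equidimensional. These results strengthen the existence theorem of Das and Meng. The main tool is a uniform bound, valid in every characteristic, for the colength of the ideal generated by the $k$-th powers of the elements of an ideal. We also obtain volume = multiplicity formulas and answer a question of Das and Meng on inverse graded families.
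\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of dimension $d\ge1$. We study the growth of $\ell(R/I_n)$ for sequences of $\fm$-primary ideals $I_n$. The model is the Hilbert--Samuel multiplicity
\[
e(I)=\lim_{n\to\infty}d!\,\frac{\ell(R/I^n)}{n^d}.
\]
For a \emph{graded family}, meaning that $I_mI_n\subset I_{m+n}$, the colength need not be eventually polynomial. The convergence of $\ell(R/I_n)/n^d$ was studied by Ein, Lazarsfeld and Smith \cite{ELS} and Musta\c{t}\u{a} \cite{Mus}, and proved for local rings of varieties by Lazarsfeld and Musta\c{t}\u{a} \cite{LM} using Okounkov bodies; see also \cite{KK}. Cutkosky \cite{Cut14} showed that the limit exists for all graded families if and only if $\dim\nil(\hat R)<d$, where $\nil(\hat R)$ is the nilradical of the completion. The necessity is due to Dao and Smirnov.

\medskip
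\textbf{Limits in positive characteristic:} In characteristic $p$ one indexes by powers $q$ of $p$. The Hilbert--Kunz multiplicity $\ehk(I)=\lim\ell(R/I^{[q]})/q^d$ \cite{Mon} and the $F$-signature \cite{Tuc} come from \emph{$p$-families}, defined by $I_q^{[p]}\subset I_{pq}$. Limits for these were obtained by Polstra and Tucker \cite{PT} in $F$-finite domains, and by Hern\'andez and Jeffries \cite{HJ} whenever $\dim\nil(\hat R)<d$.

\medskip
\textbf{Weak families:} Let $\Min(R)$ be the set of primes $P$ with $\dim R/P=d$, and let $R^\circ$ be the complement of their union. Das and Meng \cite{DM} call a family \emph{weakly graded}, a \emph{weakly $p$-family}, or a \emph{weakly inverse $p$-family} if one element $c\in R^\circ$ satisfies, respectively,
\[
cI_mI_n\subset I_{m+n},\qquad cI_q^{[p]}\subset I_{pq},\qquad cI_{pq}\subset I_q^{[p]}
\]
for all indices. The family is \emph{bounded below linearly} (BBL) if $\fm^{tn}\subset I_n$ for some $t$ and all indices $n$. Their main result \cite[Theorem A]{DM} gives the limit for BBL families of these three kinds when $\dim\nil(\hat R)<d$. For the third kind it also requires $R$ to be $F$-finite with perfect residue field; a second argument in \cite[Section 8]{DM} covers all $F$-finite domains. Sarkar \cite{Sar} also proves the weakly graded case. More recently, Cutkosky \cite{Cut26} showed that for a graded family in any Noetherian local ring, $e(I_n)/n^d$ converges and its limit is an upper bound for $\limsup d!\,\ell(R/I_n)/n^d$.

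\subsection{Results in present work}
A \emph{family} will mean a sequence of ideals of finite colength. It is not assumed to be BBL. We measure the failure of a containment $\fa\subset\fb$ by its \emph{defect}
\[
\delta(\fa,\fb)=\ell\big((\fa+\fb)/\fb\big).
\]
For $k\ge1$, let $I\pw k$ be the ideal generated by all $f^k$ with $f\in I$. Thus $I\pw k\subset I^k$, and $I\pw q=I^{[q]}$ in characteristic $p$. A \emph{gauge} is a nondecreasing function $\varphi:\ZZ_{>0}\to[1,\infty)$ with $\sum\varphi(n)/n^2<\infty$. This is the condition in the theorem of de Bruijn and Erd\H{o}s on nearly subadditive sequences \cite{dBE}. It allows growth of order $n/(\log n)^2$.

\begin{definition}\label{def:almost}
\leavevmode
\begin{enumerate}
\item A family $\{I_n\}_{n\ge1}$ is \emph{almost graded} if there is a gauge $\varphi$ with
\begin{equation}\label{eq:almost}
\delta(I_mI_n,I_{m+n})\le\varphi(m+n)\,(m+n)^{d-1}\qquad\text{for all }m,n\ge1.
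\end{equation}
\item Let $k\ge2$, with $R$ of any characteristic. A family $\{I_q\}$ indexed by the powers of $k$ is an \emph{almost $k$-family} if $\sum_q\delta(I_q\pw k,I_{kq})/q^d<\infty$.
\item Let $R$ have characteristic $p$. A family $\{I_q\}$ indexed by the powers of $p$ is an \emph{almost inverse $p$-family} if $\sum_q\delta(I_{pq},I_q^{[p]})/q^d<\infty$.
\end{enumerate}
\end{definition}

The three kinds of BBL families in \cite{DM} have defects $O(n^{d-1})$, so they are special cases (Proposition \ref{prop:weak}). Our first result concerns the first two classes.

\begin{headthm}[Theorem \ref{thm:general}]\label{A}
Let $R$ be a Noetherian local ring of dimension $d\ge1$. Let $I_\bullet$ be an almost graded family or an almost $k$-family, and let $n$ run through its indices. For each $P\in\Min(\hat R)$ the limit $v_P=\lim\ell(\hat R/(I_n\hat R+P))/n^d$ exists and is finite, and
\[
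\sum_Pv_P\le\liminf_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\le\limsup_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\le\sum_P\ell(\hat R_P)\,v_P .
\]
In particular, if $\dim\nil(\hat R)<d$, then $\lim\ell(R/I_n)/n^d$ exists and is finite.
\end{headthm}

For inverse families, nilpotent elements are no obstruction, and neither $F$-finiteness nor the residue field plays a role.

\begin{headthm}[Theorem \ref{thm:inverse} and Proposition \ref{prop:nonequi}]\label{B}
Let $R$ be any Noetherian local ring of characteristic $p$ and dimension $d\ge1$.
\begin{enumerate}
\item[(a)] For every BBL almost inverse $p$-family, the limits
\[
\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^d}\qquad\text{and}\qquad\lim_{q\to\infty}\frac{\ehk(I_q)}{q^d}
\]
exist, are finite, and are equal.
\item[(b)] If $\hat R$ is equidimensional, they exist in $[0,\infty]$ and are equal for every almost inverse $p$-family. If $\hat R$ is not equidimensional, there is a family with $I_{pq}\subset I_q^{[p]}$ for which the first limit does not exist in $[0,\infty]$.
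\end{enumerate}
\end{headthm}

\begin{remark}
Theorems \ref{A} and \ref{B} together contain \cite[Theorem A]{DM}. We note the following.
\begin{enumerate}
\item An almost graded family may be neither weakly graded nor BBL (Example \ref{ex:strict}). Even for a weakly graded family with multiplier $c$, the BBL hypothesis can now be replaced by $\ell(R/(I_n+(c)))=O(n^{d-\eta})$ for some $\eta>0$.
\item The class of gauges cannot be enlarged. If $\varphi\ge1$ is nondecreasing and $\sum\varphi(n)/n^2=\infty$, then every $R$ has a BBL family satisfying \eqref{eq:almost} with no limit (Example \ref{ex:gauge}). Example \ref{ex:pgauge} treats the other two summability conditions.
\item In every $R$, a single graded family attains both outer bounds in Theorem \ref{A} (Example \ref{ex:bounds}).
\end{enumerate}
\end{remark}

The proofs in \cite{Cut14,HJ,DM} iterate an exact containment and pass to a limiting region in Euclidean space. Here there is no exact containment to iterate. We use instead an inequality that holds for all ideals at once.

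\begin{headthm}[Corollary \ref{cor:uniform}]\label{C}
We have $\dim\nil(\hat R)<d$ if and only if there is a constant $C$ such that
\[
\ell(R/J\pw k)\le k^d\big(\ell(R/J)+CN^{d-1}\big)
\]
for all $k,N\ge1$ and all ideals $J\supset\fm^N$. In that case $e(J)\le d!\,(\ell(R/J)+CN^{d-1})$ for all such $J$.
\end{headthm}

When $k$ is a power of the characteristic, estimates of this kind are familiar from Hilbert--Kunz theory \cite{Mon,Tuc,PT,HJ}. In a regular ring one may take $C=0$, by the argument of Lech \cite{Lech}. The last assertion should be compared with the asymptotic Lech inequality conjectured in \cite{HMQS} and proved by Chen and Liu \cite{CL}. That inequality involves no $N$, but it assumes that $\hat R$ has an isolated singularity. Our proofs do not use the existence theorems of \cite{Cut14,HJ,DM}.

\subsection{Applications}
\leavevmode

\textbf{Volume = Multiplicity formula:} When $\dim\nil(\hat R)<d$, this formula is known for graded families \cite{ELS,Mus,LM,Cut15}, for $p$-families \cite{Das}, and for BBL weak families \cite{DM,Sar}. We extend it, together with the existence of the multiplicity in \cite{Cut26}.

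\begin{headthm}[Theorem \ref{thm:generalvm}]\label{D}
Let $R$ be a Noetherian local ring of dimension $d\ge1$, and let $v_P$ be as in Theorem \ref{A}.
\begin{enumerate}
\item[(a)] For an almost graded family, $\lim e(I_n)/n^d=d!\sum_P\ell(\hat R_P)v_P$.
\item[(b)] For an almost $p$-family in characteristic $p$, $\lim\ehk(I_q)/q^d=\sum_P\ell(\hat R_P)v_P$.
\end{enumerate}
If $\dim\nil(\hat R)<d$, the sum is the limit of the normalized colengths.
\end{headthm}

\textbf{An error term:} For a BBL weakly graded family with limit $v$, in a ring with $\dim\nil(\hat R)<d$, we obtain $\ell(R/I_n)\ge vn^d-Cn^{d-1}$ for all $n$ (Corollary \ref{cor:rate}).

\medskip
\textbf{Inverse graded families:} If $I_{m+n}\subset I_mI_n$, the limit can fail to exist. At the end of \cite[Section 4]{DM} it is asked whether, for such a BBL family, the upper limit is at most $d!$ times the lower limit. We show that it is, in every Noetherian local ring of positive dimension (Corollary \ref{cor:question}).

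\medskip
\textbf{Outline.} Sections \ref{sec:conv} and \ref{sec:fam} contain preliminaries and examples. Section \ref{sec:unif} proves the uniform inequality. Section \ref{sec:tail} shows that the families of Theorem \ref{A} are BBL up to a small defect, and Section \ref{sec:limit} deduces convergence in complete domains. Inverse families are treated in Section \ref{sec:inv} and multiplicities in Section \ref{sec:vm}. Section \ref{sec:red} passes to arbitrary rings.

\section{Conventions and basic notions}\label{sec:conv}

Throughout, $(R,\fm,\kk)$ is a Noetherian local ring of dimension $d\ge1$. We write $\mu(\cdot)$ for the minimal number of generators, put $\fm^j=R$ for $j\le0$, and give the unit ideal multiplicity $0$. The \emph{truncated colength} of an arbitrary ideal $I$ is
\[
\ell_N(I)=\ell\big(R/(I+\fm^N)\big).
\]
The letter $C$ denotes a constant that may change from line to line.

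\subsection{Defects and gauges}
We allow the value $\delta(\fa,\fb)=\infty$.

\begin{lemma}\label{lem:defect}
The defect is nondecreasing in its first argument and nonincreasing in its second. Moreover:
\begin{enumerate}
\item $\delta(\fa,\fc)\le\delta(\fa,\fb)+\delta(\fb,\fc)$. In particular, $\ell(R/\fb)\le\ell(R/\fa)+\delta(\fa,\fb)$.
\item $\delta(\fa+\fa',\fb+\fb')\le\delta(\fa,\fb)+\delta(\fa',\fb')$. In particular, defects do not increase in quotient rings, and $\ell_N(\fb)\le\ell_N(\fa)+\delta(\fa,\fb)$.
\item For $f\in R$, we have $\delta(f\fa,f\fb)\le\delta(\fa,\fb)$ and $\delta((f),\fb)=\ell(R/(\fb:f))$.
\item If $\fb$ has finite colength and $c\fa\subset\fb$, then $\delta(\fa,\fb)\le\ell(R/(\fb+(c)))$.
\item In characteristic $p$, $\delta(\fa^{[q]},\fb^{[q]})\le\ell(R/\fm^{[q]})\,\delta(\fa,\fb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity follows from $(\fa+\fb)/\fb\cong\fa/(\fa\cap\fb)$. For (1), note that $\delta(\fa,\fc)\le\ell((\fa+\fb+\fc)/\fc)=\delta(\fa,\fb+\fc)+\delta(\fb,\fc)$. Parts (2) and (3) come from the maps given by addition and by multiplication by $f$. In (4), $(\fa+\fb)/\fb$ lies in the kernel of $c$ on $R/\fb$, and this kernel has the same length as the cokernel. For (5), take a composition series from $\fb$ to $\fa+\fb$. Each step has the form $\fc\subset\fc+(f)$ with $\fm f\subset\fc$, and $(\fc^{[q]}+(f^q))/\fc^{[q]}$ is a quotient of $R/\fm^{[q]}$.
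\end{proof}

For a gauge $\varphi$, put $\tau(n)=\sum_{j\ge n}\varphi(j)/j^2$. Then $1/n\le\tau(n)$ and $\tau(n)\to0$.

\begin{lemma}\label{lem:gauge}
If $N_1\ge n$ and $N_{i+1}\ge2N_i$ for all $i$, then $\sum_i\varphi(N_i)/N_i\le2\tau(n)$. In particular, $\varphi(N)/N\to0$.
\end{lemma}

\begin{proof}
We have $\sum_{N\le j<2N}\varphi(j)/j^2\ge\varphi(N)/(2N)$, and the intervals $[N_i,2N_i)$ are disjoint.
\end{proof}

\subsection{Passing to components}
Fix a prime filtration of $R$ with factors $R/P_1,\dots,R/P_s$. Each $P\in\Min(R)$ occurs $\ell(R_P)$ times, and the other factors have dimension less than $d$. The condition $\dim\nil(R)<d$ means that $\ell(R_P)=1$ for all $P\in\Min(R)$.

\begin{lemma}\label{lem:comp}
There is a constant $C$ such that, for all ideals $J$ and all $N\ge1$:
\begin{enumerate}
\item $\ell(R/J)\le\sum_{i=1}^s\ell(R/(J+P_i))$;
\item $\displaystyle\sum_{P\in\Min(R)}\ell_N(J+P)-CN^{d-1}\le\ell_N(J)\le\sum_{P\in\Min(R)}\ell(R_P)\,\ell_N(J+P)+CN^{d-1}$.
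\end{enumerate}
\end{lemma}

\begin{proof}
Right exactness of $-\otimes R/J$ gives (1). Applied to $J+\fm^N$, it gives the upper bound in (2). For the lower bound, tensor the map $R\to\bigoplus_{P\in\Min(R)}R/P$ with $R/(J+\fm^N)$, and use that its cokernel has dimension less than $d$.
\end{proof}

\subsection{Some theorems on multiplicities}
We use freely the associativity formulas for $e$ and $\ehk$, and the inequality $e(J)\le d!\,\ehk(J)$, which follows from $J^{[q]}\subset J^q$. A flat local extension whose maximal ideal is generated by $\fm$ preserves colengths, defects and multiplicities. After the extension $R\to R[X]_{\fm R[X]}$, every ideal of finite colength has a reduction with $d$ generators. In particular $\ell(R/J)\le e(J)$ if $R$ is Cohen--Macaulay. We also need the following results, in which $J$ and $K$ have finite colength.

\begin{theorem}\label{thm:classical}
\leavevmode
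\begin{enumerate}
\item \textup{(Lech \cite{Lech})} $e(J)\le d!\,e(\fm)\,\ell(R/J)$.
\item \textup{(Teissier, Rees--Sharp \cite{RS})} $e(JK)^{1/d}\le e(J)^{1/d}+e(K)^{1/d}$.
\item \textup{(Klein--Ma--Quy--Smirnov--Yao \cite{KMQSY})} If $\hat R$ is equidimensional, there is $C$ with $\ell(R/J)\le C\,e(J)$ for all $J$.
\item \textup{(Rees; see \cite[\S6.9 and Chapters 9, 10]{SH})} Let $R$ be a complete local domain, and put $\bar\nu(f)=\lim_n\ord_\fm(f^n)/n$. There are integers $a,b\ge1$ such that $\bar\nu(f)\in\frac1a\NN$ for all $f\ne0$, and such that $\bar\nu(f)\ge n$ implies $f\in\fm^{n-b}$ for all $n\in\NN$.
\end{enumerate}
\end{theorem}

\section{Families of ideals}\label{sec:fam}

We first compare Definition \ref{def:almost} with the families of \cite{DM}.

\begin{proposition}\label{prop:weak}
Suppose that there are a gauge $\varphi$ and elements $c_{m,n}\in R$ with
\[
c_{m,n}I_mI_n\subset I_{m+n}\quad\text{and}\quad\ell\big(R/(I_{m+n}+(c_{m,n}))\big)\le\varphi(m+n)(m+n)^{d-1}.
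\]
Then $I_\bullet$ is almost graded. A BBL weakly graded family is almost graded with a constant gauge. A BBL weakly $p$-family is an almost $p$-family, and a BBL weakly inverse $p$-family is an almost inverse $p$-family.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:defect}(4). For the BBL statements, note that $\ell_N((c))=O(N^{d-1})$ for $c\in R^\circ$, and that $\fm^{tq}\subset I_q$ implies $\fm^{\mu(\fm)tpq}\subset I_q^{[p]}$.
\end{proof}

\begin{lemma}\label{lem:base}
The defects in Definition \ref{def:almost} do not increase when every $I_n$ is replaced by its extension to $\hat R/P$, where $P$ is any ideal of $\hat R$.
\end{lemma}

\begin{proof}
Products and Frobenius powers commute with extension, and $I\mapsto I\pw k$ commutes with surjections. Every element of $I_q\hat R$ is congruent modulo $I_{kq}\hat R$ to an element of $I_q$, so $(I_q\hat R)\pw k+I_{kq}\hat R=(I_q\pw k+I_{kq})\hat R$. Now use Lemma \ref{lem:defect}(2).
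\end{proof}

The bound \eqref{eq:almost} can be iterated a fixed number of times on subideals with few generators.

\begin{lemma}\label{lem:iterate}
Let $I_\bullet$ be almost graded, and let $Q\subset I_n$ be generated by $s\ge1$ elements. Then
\[
\delta(Q^k,I_{kn})\le ks^k\varphi(kn)(kn)^{d-1}.
\]
For fixed $k$ and $s$, the right side is $o(n^d)$.
\end{lemma}

\begin{proof}
For $2\le j\le k$, Lemma \ref{lem:defect}(1)--(3) gives
\[
\delta(Q^j,I_{jn})\le\delta(Q^j,QI_{(j-1)n})+\delta(I_nI_{(j-1)n},I_{jn})\le s\,\delta(Q^{j-1},I_{(j-1)n})+\varphi(kn)(kn)^{d-1}.
\]
Since $\delta(Q,I_n)=0$, the bound follows by induction.
\end{proof}

\begin{example}\label{ex:strict}
Let $R=\kk[[x,y]]$. Put $I_n=\fm^n$ for odd $n$, and $I_n=y\fm^{n+\lfloor\sqrt n\rfloor}+(x^{n+\lfloor n^{3/2}\rfloor})$ for even $n$. Then $I_n\subset\fm^n$ and $\ell(\fm^n/I_n)=O(n^{3/2})$, so $I_\bullet$ is almost graded with gauge $C\sqrt n$. It is not BBL. It is not weakly graded, because $cI_n^2\subset I_{2n}$ with $n$ odd forces $c\in\fm^{\lfloor\sqrt{2n}\rfloor}$.

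On the other hand, $I_n=(y,x^{b_n})$ is weakly graded for every sequence $b_n$. So the BBL hypothesis cannot simply be deleted from \cite[Theorem A]{DM}.
\end{example}

The next example adapts a construction of F\"uredi and Ruzsa for real sequences \cite{FR}.

\begin{example}\label{ex:gauge}
Let $R$ be arbitrary, and let $\varphi\ge1$ be nondecreasing with $\sum\varphi(n)/n^2=\infty$. Choose $L$ with $\ell(\fm^j/\fm^{j+1})\le LN^{d-1}$ whenever $0\le j<2N$. Put $\eta=1/(2L)$. Since $\varphi$ is unbounded, there is $n_1$ with $\eta\varphi(n_1)\ge1$. Set $g(n)=1$ for $n\le n_1$, and for $n>n_1$ set
\[
g(n)=\begin{cases}\min\{2,\ g(n-1)+\eta\varphi(n)/n^2\}&\text{if }g(n-1)<2,\\ 1&\text{if }g(n-1)=2.\end{cases}
\]
Then $g$ takes each of the values $1$ and $2$ infinitely often. For $m<N$ we have $g(N)-g(m)\le\eta\varphi(N)(1/m-1/N)$. If $N=m+n$, it follows that
\[
Ng(N)-mg(m)-ng(n)\le\eta\varphi(N).
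\]
Hence $b_n=\lceil ng(n)\rceil$ satisfies $b_N-b_m-b_n\le2\eta\varphi(N)$; the left side is $0$ when $N\le n_1$. Thus the BBL family $I_n=\fm^{b_n}$ satisfies \eqref{eq:almost}. But $d!\,\ell(R/I_n)/n^d$ accumulates at both $e(\fm)$ and $2^de(\fm)$.
\end{example}

\begin{example}\label{ex:pgauge}
Let $\epsilon_q\ge0$ be indexed by the powers of $k$, with $\sum\epsilon_q=\infty$. Choose $g_q\in[1,2]$ with $|g_{kq}-g_q|\le\epsilon_q$ that takes both values $1$ and $2$ infinitely often. The family $I_q=\fm^{\lceil qg_q\rceil}$ has no limit, and $\delta(I_q\pw k,I_{kq})/q^d=O(\epsilon_q+1/q)$. If $k=p$ is the characteristic, then $\delta(I_{pq},I_q^{[p]})/q^d$ has the same bound, since $\fm^{p(b+\mu(\fm))}\subset(\fm^b)^{[p]}$.
\end{example}

\section{A uniform bound for ideals of powers}\label{sec:unif}

We treat regular rings, then graded rings, and finally general local rings.

\subsection{Regular rings}
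The following is a variant of Lech's reduction to monomial ideals \cite{Lech}.

\begin{lemma}\label{lem:regular}
Let $A$ be a regular local ring of dimension $d'$, and let $K$ be an ideal of finite colength. Then $\ell(A/K\pw k)\le k^{d'}\ell(A/K)$.
\end{lemma}

\begin{proof}
Fix a monomial order on the polynomial ring $\gr A$. For $f\ne0$, let $\nu(f)\in\NN^{d'}$ be the leading exponent of the initial form of $f$. Then $\nu$ is additive, and the colength of an ideal is the number of points outside its set of values. Since $\nu(K\pw k)\supset k\nu(K)+\NN^{d'}$, the condition $u\notin\nu(K\pw k)$ implies $\lfloor u/k\rfloor\notin\nu(K)$. The fibers of $u\mapsto\lfloor u/k\rfloor$ have $k^{d'}$ elements.
\end{proof}

\subsection{Graded rings}
\begin{setup}\label{setup:graded}
Let $G$ be a finitely generated $\NN$-graded $\kk$-algebra of dimension $d$ with $G_0=\kk$. For a graded subspace $V$ and $N\in\ZZ$, write $|V|_N=\sum_{n<N}\dim_\kk V_n$. Let $k,r\ge1$ be integers, and let $J,J'$ be homogeneous ideals such that
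\[
\dim_\kk G/(J':f^k)<r^d\qquad\text{for every homogeneous }f\in J.
\]
For $r=1$ this says that $f^k\in J'$.
\end{setup}

The next proof uses a flag valuation, as in \cite{LM,KK,Cut14}. The choice of representatives for the values modulo $k$ is modeled on the OK bases of \cite[Section 8]{DM}.

\begin{lemma}\label{lem:domain}
Adopt Setup \ref{setup:graded} with $G$ a domain. There is an integer $b$, depending only on $G$, such that $|J'|_{kN}\ge k^d|J|_{N-br}$ for all $N\in\ZZ$.
\end{lemma}

\begin{proof}
Inverting the nonzero homogeneous elements of $G$ gives $L[T,T^{-1}]$, where $\deg T>0$ and $L$ is the function field of $\Proj G$. A regular system of parameters at a regular closed point of $\Proj G$ defines a surjective valuation $\nu_0:L^\times\to\ZZ^{d-1}$, for the lexicographic order. It is trivial on $\kk$, and its residue field has finite degree $\rho$ over $\kk$. For a nonzero homogeneous $f=\lambda T^j$, put $\nu(f)=(j,\nu_0(\lambda))\in\ZZ^d$. The value determines the degree. For a graded subspace $V$, let $\nu(V)$ be the set of values of its nonzero homogeneous elements. Filtering $V_n$ by values gives
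\begin{equation}\label{eq:leaves}
\dim_\kk V_n\le\rho\cdot\#\nu(V_n).
\end{equation}

Choose homogeneous $g_1,\dots,g_s\in G$ whose values generate the group $\ZZ^d$, with the first $d$ values linearly independent. Choose units $\lambda_1,\dots,\lambda_\rho$ of the valuation ring of $\nu_0$ whose residues form a $\kk$-basis of its residue field. Choose a homogeneous $h\in G\setminus\{0\}$ with $h\lambda_i\in G$ for all $i$. Put $\sigma=\sum\deg g_i$ and $b=\sigma+\deg h$.

Let $U$ be the set of $u\in\nu(J)$ of degree less than $N-br$. For $u\in U$, pick a homogeneous $f_u\in J$ of value $u$, and put $K_u=J':f_u^k$. The $r^d$ monomials $g_1^{\beta_1}\cdots g_d^{\beta_d}$ with $0\le\beta_i<r$ have distinct values. If none of these values were in $\nu(K_u)$, the monomials would be linearly independent modulo $K_u$, contrary to the hypothesis. So one of them is in $\nu(K_u)$. Multiplying by a suitable monomial, we find a homogeneous $c_u\in K_u$ whose value is
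\[
w=(r-1)\big(\nu(g_1)+\dots+\nu(g_d)\big).
\]
This value does not depend on $u$.

Among the monomials $g_1^{\alpha_1}\cdots g_s^{\alpha_s}$ with $0\le\alpha_i<k$, choose a set $\Lambda$ of $k^d$ elements whose values represent $\ZZ^d/k\ZZ^d$. Consider
\[
c_uf_u^k\,g\,h\lambda_i\in J'\qquad(u\in U,\ g\in\Lambda,\ 1\le i\le\rho).
\]
Their degrees are less than $k(N-br)+(r-1)\sigma+(k-1)\sigma+\deg h\le kN$. For fixed $(u,g)$, every nontrivial $\kk$-linear combination over $i$ has value $w+ku+\nu(g)+\nu(h)$. This value determines $g$, by reduction modulo $k$, and then $u$. Hence all these elements are linearly independent. By \eqref{eq:leaves}, $|J'|_{kN}\ge k^d\rho\,\#U\ge k^d|J|_{N-br}$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Adopt Setup \ref{setup:graded} with $G$ reduced. There is $C$, depending only on $G$, such that $|J'|_{kN}\ge k^d(|J|_N-CrN^{d-1})$ for all $N\ge1$.
\end{lemma}

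\begin{proof}
Let $Q_1,\dots,Q_l$ be the minimal primes of dimension $d$, and put $G^{(i)}=G/Q_i$. The ideals $JG^{(i)}$ and $J'G^{(i)}$ satisfy Setup \ref{setup:graded}. Choose one $b$ for which Lemma \ref{lem:domain} holds in every $G^{(i)}$. Choose a homogeneous $z_i\notin Q_i$ lying in all the other minimal primes of $G$, and let $b'=\max\deg z_i$.

Since $G$ is reduced, $z_iQ_i=0$. The map $\bigoplus G^{(i)}\to G$ given by $(f_i)\mapsto\sum z_if_i$ is therefore well defined. It is injective, as one sees modulo each $Q_i$, and it sends $\bigoplus J'G^{(i)}$ into $J'$. With $M=N-b'-br$, we get
\[
|J'|_{kN}\ge\sum_i|J'G^{(i)}|_{k(N-b')}\ge k^d\sum_i|JG^{(i)}|_M\ge k^d\big(|J|_M-|Q_1\cap\dots\cap Q_l|_N\big).
\]
The module $Q_1\cap\dots\cap Q_l$ has dimension less than $d$, so the last term is $O(N^{d-1})$. Finally, $|J|_N-|J|_M\le(b'+br)\max_{n<N}\dim_\kk G_n\le CrN^{d-1}$.
\end{proof}

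\subsection{Local rings}
The ring $\gr_\fm R$ need not be reduced. We use instead the graded ring of the filtration of Samuel and Rees; compare Knutson's balanced normal cone \cite{Knu}.

\begin{theorem}\label{thm:uniform}
Assume $\dim\nil(\hat R)<d$. There is a constant $C$, depending only on $R$, with the following property. If $k,r\ge1$ are integers and $I,I'$ are ideals with $\ell(R/(I':f^k))<r^d$ for all $f\in I$, then
\[
\ell_{kN}(I')\le k^d\big(\ell_N(I)+CrN^{d-1}\big)\qquad\text{for all }N\ge1.
\]
\end{theorem}

\begin{proof}
We may replace $I'$ by $I'+\fm^{kN}$. Then every element of $I\hat R$ is congruent modulo $I'\hat R$ to an element of $I$, so the hypothesis passes to $\hat R$ and to its quotients. By Lemma \ref{lem:comp}(2) for $\hat R$, we may assume that $R$ is a complete domain.

Take $a,b$ from Theorem \ref{thm:classical}(4), and put $F_j=\{f:\bar\nu(f)\ge j/a\}$. These ideals form a multiplicative filtration with $F_0=R$, $F_1=\fm$ and
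\begin{equation}\label{eq:sandwich}
\fm^n\subset F_{an}\subset\fm^{n-b}.
\end{equation}
Let $G=\bigoplus_jF_j/F_{j+1}$. It is reduced, because $\bar\nu(f^n)=n\bar\nu(f)$. For $0\le i<a$, the module $\bigoplus_{n\ge0}F_{an+i}$ over the Rees algebra of $\fm$ is a submodule of the finite module $\bigoplus_{n\ge0}\fm^{n-b}$. So $G$ is finite over $\gr_\fm R$, and it is a finitely generated $\kk$-algebra. By \eqref{eq:sandwich},
\[
|G|_{aN}=\ell(R/F_{aN})=\frac{e(\fm)}{d!}N^d+O(N^{d-1}).
\]
Thus $\dim G=d$, and
\begin{equation}\label{eq:hilb}
|G|_{akN}\le k^d\big(|G|_{aN}+CN^{d-1}\big)\qquad\text{for all }k,N\ge1.
\end{equation}

For an ideal $K$ of $R$, let $\ini K=\bigoplus_j((K\cap F_j)+F_{j+1})/F_{j+1}$. Then $\ell(R/(K+F_j))=|G|_j-|\ini K|_j$. Hence $\dim_\kk G/\ini K\le\ell(R/K)$, and \eqref{eq:sandwich} gives
\begin{equation}\label{eq:ini}
0\le\ell_N(K)-\big(|G|_{aN}-|\ini K|_{aN}\big)\le\ell(\fm^{N-b}/\fm^N)\le CN^{d-1}.
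\end{equation}
A homogeneous element $\bar f$ of $\ini I$ is the class of some $f\in I$, and $\ini(I':f^k)\subset\ini I':\bar f^k$. So $J=\ini I$ and $J'=\ini I'$ satisfy Setup \ref{setup:graded}. By \eqref{eq:ini}, \eqref{eq:hilb} and Lemma \ref{lem:reduced},
\begin{align*}
\ell_{kN}(I')&\le|G|_{akN}-|J'|_{akN}+C(kN)^{d-1}\\
&\le k^d\big(|G|_{aN}-|J|_{aN}+CrN^{d-1}\big)\le k^d\big(\ell_N(I)+CrN^{d-1}\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:uniform}
We have $\dim\nil(\hat R)<d$ if and only if there is $C$ such that
\[
\ell(R/J\pw k)\le k^d\big(\ell(R/J)+CN^{d-1}\big)
\]
for all $k,N\ge1$ and all $J\supset\fm^N$. In that case $e(J)/d!$ is at most $\ell(R/J)+CN^{d-1}$, and in characteristic $p$ so is $\ehk(J)$.
\end{corollary}

\begin{proof}
Suppose $\dim\nil(\hat R)<d$, and put $N'=\mu(\fm)N$. The ideal $J\pw k$ contains the $kN$-th powers of the generators of $\fm$, so it contains $\fm^{kN'}$. Apply Theorem \ref{thm:uniform} with $I=J$, $I'=J\pw k$, $r=1$, and $N'$ in place of $N$.

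The displayed inequality implies the bounds on multiplicities, on letting $k\to\infty$ and using $J\pw k\subset J^k$ and $J\pw q=J^{[q]}$. For the converse, apply the bound on $e(J)$ to the contraction $J$ of $\nil(\hat R)+\fm^N\hat R$. Here $e(J)=e(\fm)N^d$, so letting $N\to\infty$ gives $e(\fm)\le e(\fm\hat R_{\rm red})$. By associativity, $\ell(\hat R_P)=1$ for all $P\in\Min(\hat R)$.
\end{proof}

\section{Approximate linear bounds}\label{sec:tail}

The following proposition replaces the BBL hypothesis. Its proof descends to a regular subring, where Lemma \ref{lem:regular} has no error term.

\begin{proposition}\label{prop:tail}
Let $I_\bullet$ be an almost graded family or an almost $k$-family in $R$. Let $S=\hat R/P$, where $P$ is any prime of $\hat R$. For every $\eta>0$ there is an integer $t\ge1$ such that
\[
\delta(\fm^{tn}S,I_nS)\le\eta n^d\qquad\text{for all indices }n.
\]
Consequently $\ell(S/I_nS)=O(n^d)$, and $\ell(S/I_nS)=o(n^d)$ if $\dim S<d$.
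\end{proposition}

\begin{proof}
We may assume $d'=\dim S\ge1$. By Cohen's structure theorem, $S$ is finite over a regular local subring $A$ with the same residue field, so lengths over $A$ and over $S$ agree. Fix an index $n_0$. Let $y\in A$ lie in $I_nS$ for all indices $n\le n_0$, and put
\[
K_n=\{f\in A:fy^n\in I_nS\},\qquad\lambda_n=\ell(A/K_n).
\]
Then $K_n=A$ for $n\le n_0$, and multiplication by $y^n$ embeds $A/K_n$ in $S/I_nS$.

Suppose that $I_\bullet$ is almost graded. Multiplication by $y^{m+n}$ takes $K_mK_n$ into $I_mI_nS$. By Lemma \ref{lem:base},
\[
\delta(K_mK_n,K_{m+n})\le\delta(I_mI_nS,I_{m+n}S)\le\varphi(m+n)(m+n)^{d-1}.
\]
Using Lemma \ref{lem:regular} with $d'\le d$, and then $K_1=A$, we obtain
\[
\lambda_{2n}\le2^d\lambda_n+\varphi(2n)(2n)^{d-1},\qquad\lambda_{2n+1}\le\lambda_{2n}+\varphi(2n+1)(2n+1)^{d-1}.
\]
So for $N\ge2$ and $n=\lfloor N/2\rfloor$, we have $\lambda_N/N^d\le\lambda_n/n^d+2\varphi(N)/N$. Repeat this until the index is at most $n_0$. Lemma \ref{lem:gauge} then gives $\lambda_N\le4\tau(n_0)N^d$ for all $N$.

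Suppose that $I_\bullet$ is an almost $k$-family, and put $\Delta_q=\delta(I_q\pw k,I_{kq})$. Multiplication by $y^{kq}$ takes $K_q\pw k$ into $(I_qS)\pw k$. The same argument gives $\lambda_{kq}\le k^d\lambda_q+\Delta_q$, so $\lambda_q\le q^d\sum_{q'\ge n_0}\Delta_{q'}/q'^d$ for all $q$.

In both cases $\lambda_n\le\theta(n_0)n^d$, where $\theta(n_0)$ is independent of $y$ and tends to $0$ as $n_0\to\infty$. If $S$ has $s$ generators as an $A$-module, then
\[
\delta(y^nS,I_nS)=\ell\big(S/(I_nS:y^n)\big)\le\ell(S/K_nS)\le s\,\theta(n_0)n^d.
\]
Choose $n_0$ with $ds\,\theta(n_0)\le\eta$. Choose a system of parameters $y_1,\dots,y_{d'}$ of $A$ inside $\bigcap_{n\le n_0}I_nS$, and $b$ with $\fm^bS\subset(y_1,\dots,y_{d'})S$. Then $\fm^{bd'n}S\subset(y_1^n,\dots,y_{d'}^n)S$, and $t=bd'$ works by Lemma \ref{lem:defect}(2).

The last assertions follow from $\ell(S/I_nS)\le\ell(S/\fm^{tn}S)+\eta n^d$.
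\end{proof}

\section{Proof of the convergence in a complete domain}\label{sec:limit}

\begin{setup}\label{setup:domain}
Let $R$ be a complete local domain of dimension $d$, and let $I_\bullet$ be an almost graded family or an almost $k$-family.
\end{setup}

\begin{proposition}\label{prop:trunc}
Adopt Setup \ref{setup:domain}. For each integer $t\ge1$, the limit $h(t)=\lim_n\ell_{tn}(I_n)/n^d$ exists and is finite.
\end{proposition}

\begin{proof}
Put $a_n=\ell_{tn}(I_n)/n^d$. This is a bounded nonnegative sequence. Constants in this proof may depend on $t$ and on the family. For indices $n$ and $kn$, Theorem \ref{thm:uniform} with $I=I_n$, $I'=I_n\pw k$ and $r=1$, together with Lemma \ref{lem:defect}(2), gives
\begin{equation}\label{eq:step}
a_{kn}\le a_n+\frac Cn+\frac{\delta(I_n\pw k,I_{kn})}{(kn)^d}.
\end{equation}
For an almost $k$-family, the positive increments of the sequence are thus summable, and the sequence converges.

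Now let $I_\bullet$ be almost graded. We compare terms in three ways.

\emph{Step 1: repeated doubling.} Since $\varphi\ge1$, \eqref{eq:step} gives $a_{2n}\le a_n+C\varphi(2n)/(2n)$. By Lemma \ref{lem:gauge},
\begin{equation}\label{eq:double}
a_{2^jn}\le a_n+C\tau(n)\qquad\text{for all }j\ge0,\ n\ge1.
\end{equation}

\emph{Step 2: one multiplication.} Fix $k\ge1$. By Lemma \ref{lem:iterate} with $Q=(f)$, we have $\ell(R/(I_{kn}:f^k))=o(n^d)$, uniformly for $f\in I_n$. So Theorem \ref{thm:uniform} applies to $I=I_n$ and $I'=I_{kn}$ with $r=o(n)$. It gives
\begin{equation}\label{eq:mult}
a_{kn}\le a_n+o(1)\qquad(n\to\infty).
\end{equation}

\emph{Step 3: nearby indices.} Let $M<N$ and $f\in I_M$. By Lemma \ref{lem:defect} and Proposition \ref{prop:tail},
\begin{align*}
\ell(R/(I_N:f))&\le\delta((f),fI_{N-M})+\delta(I_MI_{N-M},I_N)\\
&\le\ell(R/I_{N-M})+\varphi(N)N^{d-1}\le C(N-M)^d+\varphi(N)N^{d-1}.
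\end{align*}
So Theorem \ref{thm:uniform} applies to $I=I_M$ and $I'=I_N$, with $k=1$ and some integer $r\le C\big(N-M+N(\varphi(N)/N)^{1/d}\big)$. It gives $\ell_{tN}(I_N)\le\ell_{tN}(I_M)+CrN^{d-1}$. Also
\[
\ell_{tN}(I_M)-\ell_{tM}(I_M)\le\ell(\fm^{tM}/\fm^{tN})\le C(N-M)N^{d-1}.
\]
Therefore, for all $M\le N$,
\begin{equation}\label{eq:near}
a_N\le a_M+C\left(\frac{N-M}N+\Big(\frac{\varphi(N)}N\Big)^{1/d}\right).
\end{equation}

\emph{Step 4: conclusion.} Let $\alpha=\liminf a_n$. Fix $\eta>0$ and an integer $K\ge1$. By \eqref{eq:mult} for finitely many $k$, followed by \eqref{eq:double}, there is $n$ such that
\[
a_{2^jkn}\le\alpha+\eta\qquad\text{for all }j\ge0\text{ and }K\le k<2K.
\]
Given $N\ge Kn$, choose $j\ge0$ with $K\le N/(2^jn)<2K$. Put $k=\lfloor N/(2^jn)\rfloor$ and $M=2^jkn$. Then $0\le N-M<2^jn\le N/K$. By \eqref{eq:near}, $\limsup a_N\le\alpha+\eta+C/K$, with $C$ independent of $\eta$ and $K$. Hence $a_N\to\alpha$.
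\end{proof}

\begin{theorem}\label{thm:domain}
Adopt Setup \ref{setup:domain}. The limit $v=\lim_n\ell(R/I_n)/n^d$ exists, is finite, and equals $\sup_th(t)$.
\end{theorem}

\begin{proof}
For every $t$, we have $h(t)\le\liminf\ell(R/I_n)/n^d$. Given $\eta>0$, Proposition \ref{prop:tail} provides $t$ with $\ell(R/I_n)\le\ell_{tn}(I_n)+\eta n^d$ for all $n$. For this $t$, $\limsup\ell(R/I_n)/n^d\le h(t)+\eta$.
\end{proof}

\section{Almost inverse \texorpdfstring{$p$}{p}-families}\label{sec:inv}

In this section $R$ has characteristic $p$, and $q,q',q_0$ denote powers of $p$.

Write $\hat R=\kk[[x_1,\dots,x_s]]/\fa$, and let $R'=\bar\kk[[x_1,\dots,x_s]]/\fa\bar\kk[[x_1,\dots,x_s]]$. The map $R\to R'$ is flat, and $\fm R'$ is the maximal ideal. So it preserves colengths, defects, Hilbert--Kunz multiplicities and the BBL property. If $\hat R$ is equidimensional, so is $R'$: by flatness, each minimal prime of the extension of $\fa$ lies over a minimal prime of $\fa$ and has the same height. We may therefore work in the following setting. The extension may create nilpotents, which does no harm here.

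\begin{setup}\label{setup:perfect}
Let $R$ be a complete local ring of characteristic $p$ and dimension $d$, with perfect residue field.
\end{setup}

The next lemma is Monsky's argument \cite{Mon}, with the error term recorded uniformly in the ideal; compare \cite{Tuc,PT,HMQS}.

\begin{lemma}\label{lem:monsky}
Adopt Setup \ref{setup:perfect}. There are $c\in\fm\cap R^\circ$, a power $q_0$ and a constant $C$ such that, for every ideal $J$ of finite colength:
\begin{enumerate}
\item $|\ell(R/J^{[q_0]})-q_0^d\,\ehk(J)|\le C\,\ell(R/(J+(c)))$;
\item $\ell(R/J)\le\ehk(J)+C\,\ell(R/(J+(c)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\bigoplus_{P\in\Min(R)}(R/P)^{\oplus\ell(R_P)}$, and choose $q_0$ with $\nil(R)^{[q_0]}=0$. Let $q=p^i$ be $q_0$ or $pq_0$. The module $F^i_*R$ is finite. Its localization at $P\in\Min(R)$ is a vector space over the residue field $\kappa(P)$, of dimension $[\kappa(P):\kappa(P)^q]\,\ell(R_P)=q^d\ell(R_P)$. So $F^i_*R$ and $M^{\oplus q^d}$ become isomorphic after inverting $R^\circ$. Clearing denominators gives maps in both directions whose cokernels are killed by some $c\in\fm\cap R^\circ$. We choose one $c$ for both values of $q$, and we arrange that it also kills the factors of dimension less than $d$ in a prime filtration of $R$.

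Write $\rho(J)=\ell(R/(J+(c)))$. Tensoring these maps with $R/J$, and using that $\kk$ is perfect, gives
\begin{equation}\label{eq:monsky}
|\ell(R/J^{[q]})-q^d\ell(M/JM)|\le C\rho(J)\qquad(q=q_0,\ pq_0).
\end{equation}
Hence $|\ell(R/J^{[pq_0]})-p^d\ell(R/J^{[q_0]})|\le C\rho(J)$. Lemma \ref{lem:defect}(5), applied in $R/(c)$, shows that $\rho(J^{[q']})\le Cq'^{\,d-1}\rho(J)$. Replacing $J$ by $J^{[q']}$, we get
\[
\left|\frac{\ell(R/J^{[pq'q_0]})}{(pq')^d}-\frac{\ell(R/J^{[q'q_0]})}{q'^d}\right|\le\frac{C\rho(J)}{q'}.
\]
Summing over $q'$ proves (1). Lemma \ref{lem:comp}(1) gives $\ell(R/J)\le\ell(M/JM)+C\rho(J)$. With \eqref{eq:monsky} and (1), this proves (2).
\end{proof}

In a nonreduced ring, part (2) cannot be reversed. Part (1) gives a lower bound only after taking a fixed Frobenius power. For an inverse family this is enough, since $I_{qq_0}$ is nearly contained in $I_q^{[q_0]}$.

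\begin{theorem}\label{thm:inverse}
Let $R$ be a Noetherian local ring of characteristic $p$, and let $I_\bullet$ be an almost inverse $p$-family. Then $E=\lim\ehk(I_q)/q^d$ exists in $[0,\infty]$, and it is finite if $I_\bullet$ is BBL. If $I_\bullet$ is BBL or $\hat R$ is equidimensional, then $\lim\ell(R/I_q)/q^d=E$.
\end{theorem}

\begin{proof}
We may adopt Setup \ref{setup:perfect}. Put $H=\ehk(\fm)$. For ideals of finite colength, define
\[
\delta^*(\fa,\fb)=\lim_{q\to\infty}\frac{\delta(\fa^{[q]},\fb^{[q]})}{q^d}=\ehk(\fb)-\ehk(\fa+\fb).
\]
By Lemma \ref{lem:defect}, $\delta^*$ satisfies the triangle inequality and does not increase when the same ideal is added to both arguments. Also
\begin{equation}\label{eq:star}
\delta^*(\fa^{[q]},\fb^{[q]})=q^d\delta^*(\fa,\fb),\qquad\delta^*(\fa,\fb)\le H\delta(\fa,\fb),\qquad\ehk(\fb)\le H\ell(R/\fb).
\end{equation}
Put $\Delta_q=\delta(I_{pq},I_q^{[p]})$, $E_q=\ehk(I_q)/q^d$ and $\theta_q=\delta^*(I_q^{[p]},I_{pq})/(pq)^d$. The identity $\delta^*(\fa,\fb)-\delta^*(\fb,\fa)=\ehk(\fb)-\ehk(\fa)$ gives
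\begin{equation}\label{eq:theta}
0\le\theta_q\le E_{pq}-E_q+H\Delta_q/(pq)^d.
\end{equation}
So the negative increments of $E_q$ are summable, and $E$ exists. It is clearly finite for a BBL family. If $E=\infty$, then $\ell(R/I_q)/q^d\to\infty$ by \eqref{eq:star}. Assume from now on that $E<\infty$. Then $\sum\theta_q<\infty$ by \eqref{eq:theta}.

Take $c$ and $q_0$ from Lemma \ref{lem:monsky}. We claim that
\begin{equation}\label{eq:modc}
\ell(R/(I_q+(c)))=o(q^d).
\end{equation}
For a BBL family this holds because $\dim R/(c)<d$. Suppose instead that $R$ is equidimensional, and put $\Theta_q=\sum_{q'\ge q}\theta_{q'}$. The triangle inequality and \eqref{eq:star} give $\delta^*(I_q^{[q']},I_{qq'})\le(qq')^d\Theta_q$. Adding $(c)$ to both ideals, we find
\[
\ehk(I_{qq'}+(c))\le\ehk(I_q^{[q']}+(c))+(qq')^d\Theta_q\le H\,\ell\big(R/(I_q^{[q']}+(c))\big)+(qq')^d\Theta_q.
\]
For fixed $q$, the length on the right is $O(q'^{\,d-1})$. Letting first $q'$ and then $q$ tend to infinity shows that $\ehk(I_q+(c))=o(q^d)$. By Theorem \ref{thm:classical}(3), $\ell(R/J)\le Cd!\,\ehk(J)$ for all $J$ of finite colength. This proves \eqref{eq:modc}.

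Lemma \ref{lem:monsky}(2) and \eqref{eq:modc} give $\limsup\ell(R/I_q)/q^d\le E$. For the lower bound, Lemma \ref{lem:defect}(1),(5) gives
\[
\delta(I_{qq_0},I_q^{[q_0]})\le\ell(R/\fm^{[q_0]})\sum_{q'<q_0}\Delta_{qq'}=o(q^d).
\]
Hence, by Lemma \ref{lem:monsky}(1) and \eqref{eq:modc},
\[
\ell(R/I_{qq_0})\ge\ell(R/I_q^{[q_0]})-o(q^d)\ge(qq_0)^dE_q-o(q^d).
\]
So $\liminf\ell(R/I_q)/q^d\ge E$.
\end{proof}

\begin{proposition}\label{prop:nonequi}
If $\hat R$ is not equidimensional, there is a family of $\fm$-primary ideals with $I_{pq}\subset I_q^{[p]}$ such that $\ell(R/I_q)/q^d$ has finite lower limit and infinite upper limit.
\end{proposition}

\begin{proof}
The $\fm$-primary ideals of $R$ and of $\hat R$ correspond, so we may assume that $R$ is complete. Put $\fu=\bigcap_{P\in\Min(R)}P$. There are a minimal prime $Q\notin\Min(R)$ and an element $u\in\fu\setminus Q$. Extend $u$ to a system of parameters of $R/Q$. A one-dimensional prime over the remaining parameters gives a prime $\fp$ of $R$ with $\dim R/\fp=1$ and $u\notin\fp$. Then $\fc=\fp+\fu$ is $\fm$-primary.

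We construct the family in stages, starting from $I_1=\fm$. Suppose that it has been defined up to the index $q$. For a large power $q^*$ of $p$, put $J=I_q^{[q^*]}$ and
\[
I_{qq'}=I_q^{[q']}\quad(q'<q^*),\qquad I_{qq^*}=\fp J+\fm^M.
\]
Here $M\ge(qq^*)^{d+1}$ is so large that $\fm^M\subset\fc J$. The required containments hold, and
\[
\ell(R/I_{qq^*})\ge\ell(R/(\fp+\fm^M))\ge M\ge(qq^*)^{d+1}.
\]
So the upper limit is infinite.

The ideals $I_{qq^*}$ and $\fc J$ agree modulo $\fu$. By associativity and \eqref{eq:star}, which holds in any local ring of characteristic $p$,
\[
\ehk(I_{qq^*})=\ehk(\fc J)\le(q^*)^d\ehk(I_q)+\ehk(\fm)\,\mu(I_q)\,\ell(R/\fc).
\]
The last term does not depend on $q^*$ or $M$. Write $E_q=\ehk(I_q)/q^d$. At the $j$-th stage, $j\ge1$, we can therefore take $q^*$ so large that $E_{qq^*}\le E_q+2^{-j}$ and that the normalized colength at the index $qq^*/p$ is at most $E_q+1$. The lower limit is then at most $\ehk(\fm)+2$.
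\end{proof}

\section{Volume = Multiplicity formula and inverse graded families}\label{sec:vm}

\subsection{Two estimates for multiplicities}
In this subsection $R$ is arbitrary.

\begin{lemma}\label{lem:holder}
There is $C$ such that $e(\fb)^{1/d}\le e(\fa)^{1/d}+C\,\delta(\fa,\fb)^{1/d}$ for all ideals $\fa,\fb$ of finite colength.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is infinite. Let $Q=(f_1,\dots,f_d)$ be a reduction of $\fa$, and put $K=\bigcap_i(\fb:f_i)$. Then $KQ\subset\fb$, and $\ell(R/K)\le d\,\delta(\fa,\fb)$ by Lemma \ref{lem:defect}(3). By Theorem \ref{thm:classical}(1),(2),
\[
e(\fb)^{1/d}\le e(Q)^{1/d}+e(K)^{1/d}\le e(\fa)^{1/d}+\big(d!\,e(\fm)\,d\,\delta(\fa,\fb)\big)^{1/d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cm}
There is $C$ such that $\ell(R/J)\le e(J)+CN^{d-1/d}$ for all $N\ge1$ and all $J\supset\fm^N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}(2) and associativity, we may assume that $R$ is a complete domain. It is finite over a regular local subring $A$ with the same residue field. Choose $u_1=1,u_2,\dots,u_s\in R$ forming a basis of the extension of fraction fields, and choose $a\in A\setminus\{0\}$ with $aR\subset\bigoplus Au_i$. Put
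\[
S=A\oplus Aau_2\oplus\dots\oplus Aau_s,\qquad c=a^2.
\]
Then $cR\subset S$, so $S$ is a subring of $R$. It is local with residue field $\kk$, and it has the same fraction field as $R$. It is Cohen--Macaulay because it is free over $A$.

Let $J'=J\cap S$. Since $R/(J+S)$ is a quotient of $R/(J+(c))$,
\[
\ell(R/J)\le\ell(S/J')+CN^{d-1}\le e(J')+CN^{d-1}=e(J'R)+CN^{d-1}.
\]
Choose $b$ with $\fm^b\subset(\fm\cap S)R$. Then $J'R\supset\fm^{bN}$. As $cJ\subset J'$, Lemma \ref{lem:defect}(4) gives $\delta(J,J'R)\le CN^{d-1}$. By Lemma \ref{lem:holder} and $e(J)\le e(\fm)N^d$,
\[
e(J'R)\le\big(e(J)^{1/d}+CN^{1-1/d}\big)^d\le e(J)+CN^{d-1/d}.\qedhere
\]
\end{proof}

\subsection{The formula in a complete domain}
\begin{theorem}\label{thm:vm}
Adopt Setup \ref{setup:domain}, and let $v$ be the limit in Theorem \ref{thm:domain}.
\begin{enumerate}
\item If $I_\bullet$ is almost graded, then $\lim e(I_n)/n^d=d!\,v$.
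\item If $R$ has characteristic $p$ and $I_\bullet$ is an almost $p$-family, then $\lim\ehk(I_q)/q^d=v$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given $\eta>0$, take $t$ as in Proposition \ref{prop:tail}. Lemma \ref{lem:holder} and Corollary \ref{cor:uniform} give
\[
e(I_n)^{1/d}\le e(I_n+\fm^{tn})^{1/d}+C\eta^{1/d}n\le\big(d!\,\ell(R/I_n)+C(tn)^{d-1}\big)^{1/d}+C\eta^{1/d}n,
\]
with $C$ depending only on $R$. Hence $\limsup e(I_n)/n^d\le d!\,v$.

For the other inequality, fix $t$ and $k$, and extend the family to $R[X]_{\fm R[X]}$. This does not change any of the numbers involved. Let $Q$ be a reduction of $I_n$ with $d$ generators, and put $N=tkn$. Each $Q^j$ has at most $\binom{j+d-1}{d-1}$ generators, so $\ell_N(Q^k)\le\binom{k+d-1}{d}\ell_N(Q)$. By Lemma \ref{lem:cm},
\[
\ell_N(Q)\le e(Q+\fm^N)+o(n^d)\le e(I_n)+o(n^d).
\]
Lemma \ref{lem:iterate} now gives
\[
\ell_{tkn}(I_{kn})\le\ell_N(Q^k)+\delta(Q^k,I_{kn})\le\binom{k+d-1}{d}e(I_n)+o(n^d).
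\]
Thus $k^dh(t)\le\binom{k+d-1}{d}\liminf e(I_n)/n^d$. Let $k\to\infty$ and take the supremum over $t$ to get $d!\,v\le\liminf e(I_n)/n^d$.

(2) With $\eta$ and $t$ as in Proposition \ref{prop:tail}, \eqref{eq:star} and Corollary \ref{cor:uniform} give
\[
\ehk(I_q)\le\ehk(I_q+\fm^{tq})+\ehk(\fm)\eta q^d\le\ell(R/I_q)+C(tq)^{d-1}+\ehk(\fm)\eta q^d.
\]
So $\limsup\ehk(I_q)/q^d\le v$. For any $t$, apply Lemma \ref{lem:monsky}(2) to the extension of $I_q+\fm^{tq}$ to the ring $R'$ of Section \ref{sec:inv}. It gives $\ell_{tq}(I_q)\le\ehk(I_q)+C(tq)^{d-1}$. So $\liminf\ehk(I_q)/q^d\ge\sup_th(t)=v$.
\end{proof}

\subsection{Inverse graded families}
Lemma \ref{lem:cm} also answers the question that closes \cite[Section 4]{DM}.

\begin{corollary}\label{cor:question}
Let $R$ be any Noetherian local ring of dimension $d\ge1$, and let $I_\bullet$ be a BBL family with $I_{m+n}\subset I_mI_n$ for all $m,n\ge1$. Then
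\[
\limsup_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\le\sup_n\frac{e(I_n)}{n^d}\le d!\,\liminf_{n\to\infty}\frac{\ell(R/I_n)}{n^d}.
\]
\end{corollary}

\begin{proof}
The first inequality follows from Lemma \ref{lem:cm}. For the second, fix $n$, note that $I_N\subset I_n^{\lfloor N/n\rfloor}$, and let $N\to\infty$.
\end{proof}

\section{Reduction to the complete domain case}\label{sec:red}

\begin{setup}\label{setup:general}
Let $R$ be any Noetherian local ring of dimension $d\ge1$, and let $I_\bullet$ be an almost graded family or an almost $k$-family. For $P\in\Min(\hat R)$, the extension of $I_\bullet$ to $\hat R/P$ satisfies Setup \ref{setup:domain}, by Lemma \ref{lem:base}. Let $h_P(t)$ and $v_P$ be its limits from Proposition \ref{prop:trunc} and Theorem \ref{thm:domain}. Sums over $P$ run through $\Min(\hat R)$.
\end{setup}

\begin{theorem}\label{thm:general}
Adopt Setup \ref{setup:general}. Then
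\[
\sum_Pv_P\le\liminf_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\le\limsup_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\le\sum_P\ell(\hat R_P)\,v_P.
\]
If $\dim\nil(\hat R)<d$, all four numbers are equal.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. For the upper bound, use Lemma \ref{lem:comp}(1). The factors of dimension less than $d$ contribute $o(n^d)$, by Proposition \ref{prop:tail}. For the lower bound, Lemma \ref{lem:comp}(2) gives, for each $t$,
\[
\ell(R/I_n)\ge\ell_{tn}(I_n)\ge\sum_P\ell_{tn}(I_n+P)-C(tn)^{d-1}.
\]
So the lower limit is at least $\sum_Ph_P(t)$, which increases to $\sum_Pv_P$ as $t\to\infty$. If $\dim\nil(\hat R)<d$, then every $\ell(\hat R_P)$ equals $1$.
\end{proof}

\begin{theorem}\label{thm:generalvm}
Adopt Setup \ref{setup:general}. If $I_\bullet$ is almost graded, then $\lim e(I_n)/n^d=d!\sum_P\ell(\hat R_P)v_P$. If $R$ has characteristic $p$ and $I_\bullet$ is an almost $p$-family, then $\lim\ehk(I_q)/q^d=\sum_P\ell(\hat R_P)v_P$.
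\end{theorem}

\begin{proof}
Apply the associativity formula in $\hat R$, and then Theorem \ref{thm:vm} in each $\hat R/P$.
\end{proof}

\begin{corollary}\label{cor:rate}
Assume $\dim\nil(\hat R)<d$. Let $I_\bullet$ be a BBL almost graded family with gauge $\varphi$ and limit $v$. There is $C$ such that $\ell(R/I_n)\ge(v-C\tau(n))\,n^d$ for all $n$. In particular, $\ell(R/I_n)\ge vn^d-Cn^{d-1}$ for a BBL weakly graded family.
\end{corollary}

\begin{proof}
Choose $t$ with $\fm^{tn}\subset I_n$ for all $n$. In each $\hat R/P$, let $j\to\infty$ in \eqref{eq:double}. Add the resulting inequalities, and use Lemma \ref{lem:comp}(2) and $1/n\le\tau(n)$. For a constant gauge, $\tau(n)=O(1/n)$.
\end{proof}

Finally, neither bound in Theorem \ref{thm:general} can be improved in any ring. The following is a variant of the example of Dao and Smirnov recorded in \cite{Cut14}.

\begin{example}\label{ex:bounds}
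We may assume that $R$ is complete. Let $\mathfrak n=\nil(R)$, with $\mathfrak n^s=0$. Let $b_n$ be the largest factorial not exceeding $n$, and put
\[
I_n=\sum_{i\ge0}\mathfrak n^i\,\fm^{\,n-ib_n}.
\]
This is a graded family, because $b_n$ is nondecreasing. Modulo $\mathfrak n$ it is the family $\fm^n$, so $v_P=e(\fm(R/P))/d!$. For $n=j!$ we have $I_n=\fm^n+\mathfrak n$, and along these indices $\ell(R/I_n)/n^d\to\sum_Pv_P$. For $n=(j+1)!-1$ we have $\fm^n\subset I_n\subset\fm^{\,n-s\cdot j!}$, and along these indices $\ell(R/I_n)/n^d\to e(\fm)/d!=\sum_P\ell(R_P)v_P$.
\end{example}

\end{document}
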